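\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Mov}{Mov}
\newcommand{\tR}{\widetilde R}
\newcommand{\sca}[2]{\langle #1|#2\rangle}

\begin{document}
\title{Absolute order, Bruhat order and cluster multi-fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biane and Josuat-Verg\`es split the absolute order of a finite Coxeter group into two orders $\sqsubset$ and $\ll$, and showed that below a standard Coxeter element their intervals correspond to faces of the cluster complex. We extend this correspondence to every element $w$ of the group. The intervals below $w$ carry positive weights, read from $R$-polynomials, and index the open cells of two coverings. The cells of $\sqsubset$ cover the whole space with constant degree. Those of $\ll$ cover the same multi-cone as the increasing reflection factorizations of $w$. The degree is one exactly when $w$ is a standard Coxeter element of a parabolic subgroup, and the cluster complex is then recovered.
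\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system, with absolute order $\leq$ and Bruhat order $\leq_B$. The two ends of a cover relation $x\lessdot y$ differ by a reflection, so that one of them lies below the other for $\leq_B$. Biane and Josuat-Verg\`es \cite{BJV} sort the covers accordingly: those with $x<_By$ generate an order $\sqsubset$, and those with $y<_Bx$ generate an order $\ll$. Both orders live on the whole group, but the main results of \cite{BJV} concern the noncrossing partitions, that is, the elements below a standard Coxeter element $c$. There the intervals for $\ll$ are in bijection with the faces of the positive cluster complex \cite[Theorem~8.10]{BJV}, and the intervals for $\sqsubset$ are equinumerous with the faces of the whole complex \cite[Proposition~7.2]{BJV}. Clusters span the cones of a complete fan \cite{FZ,RS1}. In geometric terms, the intervals for $\ll$ thus index a partition of the positive cone into open cones, and the intervals for $\sqsubset$ index a partition of the whole space.

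Douvropoulos and Josuat-Verg\`es \cite{DJV} carried these results over to the Fuss--Catalan setting, where $c$ is still a standard Coxeter element. Absolute order intervals below other elements have been studied too, see \cite{CPZ} for quasi-Coxeter elements. To our knowledge the correspondence between intervals and faces had no counterpart for them, nor even for nonstandard Coxeter elements. The word-for-word extension is in fact false, already for the cycle $(1324)$ in $S_4$ (Section~\ref{sec_ex}).

We show that the correspondence holds below \emph{every} $w\in W$, once partitions are replaced by coverings with multiplicities. For $x\leq y$, let $\sigma(x,y)$ and $\lambda(x,y)$ be the coefficients of $z^{\ell_T(y)-\ell_T(x)}$ in the $R$-polynomials $\tR_{x,y}(z)$ and $\tR_{y,x}(z)$, and let $\zeta=\lambda\sigma$ in the incidence algebra. These three functions are positive exactly on $\sqsubset$, $\ll$ and $\leq$ respectively. To an interval $u\sqsubset v$ below $w$ we attach a weighted open cell $\psi_{u,v}$ of codimension $\ell_T(u)$, and to an interval $v\ll x$ a weighted open cell $\varphi_{v,x}$ of dimension $\ell_T(x)$. Seen as functions on the reflection representation, they satisfy
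\[
 \sum_{u\sqsubset v\leq w}\psi_{u,v}=\sigma(e,w),\qquad\qquad
 \sum_{v\ll x\leq w}\zeta(x,w)\,\varphi_{v,x}=\kappa_w
\]
(Theorems~\ref{theo_sq} and~\ref{theo_ll}). Here $\kappa_w$ is the sum of the half-open simplicial cones spanned by the minimal factorizations of $w$ that increase in a reflection order. It does not depend on that order, and it replaces the positive cone. We then prove that the degree $\sigma(e,w)$ is $1$ if and only if $w$ is a standard Coxeter element of a parabolic subgroup (Theorem~\ref{theo_one}). In that case all weights are $1$ and the two identities become the results of \cite{BJV}. The setting of \cite{BJV} is therefore exactly the case of degree one. Outside it the cells need not be convex, and we do not obtain a simplicial complex; Section~\ref{sec_ex} shows that this cannot be avoided. We do not treat infinite groups.

The proofs use the path formula of Dyer for $R$-polynomials \cite{Dyer1}, written with Bruhat operators as in Brenti, Fomin and Postnikov \cite{BFP}, and the centrality of the full twist in the Hecke algebra. Extracting noncrossing combinatorics from Hecke algebra identities is an idea of Galashin, Lam, Trinh and Williams \cite{GLTW}, and Defant and Williams \cite{DW2} apply it to factorizations of the full twist. The braids $T_gT_{g^{-1}}$ used below also appear in \cite{DW1}. For a standard Coxeter element $c$, the link between translates of the Bruhat intervals $[g,gc]$, noncrossing partitions and clusters is due to Bergeron, Gagnon, Spink and Tewari \cite{BGST}. We borrow the word multi-fan from \cite{HM}, in a looser sense.

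Section~\ref{sec_back} fixes the notation. In Section~\ref{sec_weights} we define the weights and establish their properties. Sections~\ref{sec_sq} and~\ref{sec_ll} deal with the intervals for $\sqsubset$ and for $\ll$. Section~\ref{sec_one} determines when the weights are trivial and makes the link with the cluster complex. The last section contains examples.

\section{Finite Coxeter groups and the two order relations}\label{sec_back}

We refer to \cite{BB} for general facts about Coxeter groups.

\subsection{Roots and chambers}
The group $W$ acts on a Euclidean space $V$ of dimension $n=\#S$. Roots are unit vectors, $\Pi$ is the set of positive roots, and $t_\gamma$ is the reflection of the root $\gamma$. For $\beta\in\Pi$ one has $x<_Bxt_\beta$ if and only if $x\beta>0$. Let $C$ be the open fundamental chamber, and fix $\rho\in C$.

A minimal gallery $A=A_0,\dots,A_m=B$ between two chambers crosses once each hyperplane separating them. Its \emph{root sequence} is $\gamma_1,\dots,\gamma_m$, where $\gamma_i$ is normal to the wall between $A_{i-1}$ and $A_i$ and positive on $A_{i-1}$. If $B=-A$, the gallery $-A_m,\dots,-A_0$ also goes from $A$ to $-A$, and has the reversed root sequence. The root sequences from $C$ to $-C$ are the \emph{reflection orders} on $\Pi$.

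For $\theta\in V$, let $\theta^{\pm}$ be the chamber containing $\theta\pm\varepsilon\rho$ for small $\varepsilon>0$. The chamber opposite to $\theta^-$ is $(-\theta)^+$. The hyperplane of $\beta\in\Pi$ separates
\begin{equation}\label{sep}
 C\text{ from }\theta^+,\qquad \theta^+\text{ from }\theta^-,\qquad\text{or}\qquad \theta^-\text{ from }-C,
\end{equation}
according as $\sca\theta\beta$ is negative, zero or positive.

\subsection{The absolute order}
Let $\ell_T$ be the reflection length and $d(x,y)=\ell_T(x^{-1}y)$. Then $x\leq y$ means $\ell_T(y)=\ell_T(x)+d(x,y)$. Let $\Mov(x)$ be the image of $x-1$, and $\Fix(x)=\Mov(x)^\perp$. By \cite{Carter,BW1}, one has $\ell_T(x)=\dim\Mov(x)$, and $t_\beta\leq x$ if and only if $\beta\in\Mov(x)$. Hence, if $x=x_1\cdots x_r$ is a \emph{minimal} factorization (one where the reflection lengths add up), then
\begin{equation}\label{direct}
 \Mov(x)=\Mov(x_1)\oplus\dots\oplus\Mov(x_r).
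\end{equation}
The pointwise stabilizer $\Gamma(x)$ of $\Fix(x)$ is a parabolic subgroup, with positive roots $\Pi(x)=\Pi\cap\Mov(x)$. We denote its simple roots by $\Delta(x)$. By \eqref{direct}, there is a vector $\theta$ which is zero, positive or negative on each set $\Pi(x_i)$, in any prescribed way.

\begin{defi}
An element $w$ is \emph{standard} if it is the product, in some order, of the reflections $t_\alpha$ with $\alpha\in\Delta(w)$.
\end{defi}

\subsection{The orders $\sqsubset$ and $\ll$}
A \emph{path} is a sequence $x_0,\dots,x_k$ in $W$ with $x_i=x_{i-1}t_{\beta_i}$, and the roots $\beta_i\in\Pi$ are its \emph{labels}. A step \emph{rises} if $x_{i-1}<_Bx_i$ and \emph{falls} otherwise. The labels of a shortest path from $x$ to $y$ lie in $\Pi(x^{-1}y)$. When $x\leq y$, the shortest paths are the saturated chains of the absolute order.

\begin{defi}[\cite{BJV}]
Let $x\leq y$. Then $x\sqsubset y$ (respectively, $x\ll y$) if some saturated chain from $x$ to $y$ has only rising (respectively, falling) steps.
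\end{defi}

\section{The weights}\label{sec_weights}

\subsection{Galleries and the Hecke algebra}
We use matrices over $\mathbb Z[z]$ indexed by $W\times W$, and write $[P]$ for the truth value of $P$. For a root $\gamma$ of either sign, put
\[
 E_\gamma(x,y)=[y=x]+z\,[y=xt_\gamma\text{ and }x\gamma<0].
\]
For $\beta\in\Pi$, the matrix $E_\beta$ records the falling steps with label $\beta$, and $E_{-\beta}$ the rising ones. For two chambers $A,B$, put $E(A,B)=E_{\gamma_1}\cdots E_{\gamma_m}$, where $\gamma_1,\dots,\gamma_m$ is the root sequence of a minimal gallery from $A$ to $B$.

\begin{prop}\label{prop_E}\
\begin{enumerate}
\item $E(A,B)$ does not depend on the minimal gallery.
\item $E(A,B)E(B,B')=E(A,B')$ if no hyperplane separates $B$ from both $A$ and $B'$.
\item $E(gA,gB)(x,y)=E(A,B)(xg,yg)$ for $g\in W$.
\item $E(C,A)E(A,C)E(C,-A)E(-A,C)$ does not depend on the chamber $A$.
\end{enumerate}
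\end{prop}

\begin{proof}
Consider the Hecke algebra with basis $(T_x)$ and relations $T_s^2=1+zT_s$. If $\alpha$ is the simple root of $s\in S$, then
\[
 T_{xg}T_s=T_{xgs}+z\,[xg\alpha<0]\,T_{xg}=\sum_yE_{g\alpha}(x,y)\,T_{ygs}.
\]
Minimal galleries from $gC$ to $gaC$ correspond to reduced words of $a$. Iterating along such a word gives
\begin{equation}\label{hecke}
 T_{xg}T_a=\sum_yE(gC,gaC)(x,y)\,T_{yga},
\end{equation}
which proves (1). For (2), concatenate two minimal galleries. Part (3) follows from $E_{g\gamma}(x,y)=E_\gamma(xg,yg)$.

Let $A=gC$, so that $-A=gw_0C$. By \eqref{hecke}, the product in (4) is the matrix of right multiplication by $h=T_gT_{g^{-1}}T_{gw_0}T_{w_0g^{-1}}$. Since $T_{g^{-1}}T_{gw_0}=T_{w_0}=T_{w_0g^{-1}}T_g$, we have $hT_g=T_gT_{w_0}^2$. As $T_{w_0}^2$ is central and $T_g$ is invertible, $h=T_{w_0}^2$.
\end{proof}

Dyer's theorem (\cite{Dyer1}, \cite[Theorem~5.3.4]{BB}) states that $\tR_{x,y}(z)$ counts by length the rising paths from $x$ to $y$ whose labels increase in any given reflection order. Thus
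\begin{equation}\label{dyer}
 E(-C,C)(x,y)=\tR_{x,y},\qquad E(C,-C)(x,y)=\tR_{y,x}.
\end{equation}
We also use two classical facts \cite[Chapter~5]{BB}: $\tR_{x,y}=\tR_{x^{-1},y^{-1}}$, and $\tR_{x,y}$ is monic of degree $\ell(y)-\ell(x)$ if $x\leq_By$ and zero otherwise.

\subsection{Shortest paths}
The entry $E(A,B)(x,y)$ is divisible by $z^{d(x,y)}$. Let $G(A,B)(x,y)$ be its coefficient of $z^{d(x,y)}$, which counts shortest paths only. We multiply functions on $W\times W$ by the rule
\[
 (ab)(x,y)=\sum_{m\,:\,d(x,m)+d(m,y)=d(x,y)}a(x,m)\,b(m,y).
\]
On pairs $x\leq y$ this is the product of the incidence algebra of the absolute order. Proposition~\ref{prop_E} then holds with $G$ in place of $E$. Each $G(A,B)$ is nonnegative and equals $1$ on the diagonal, so deleting such a factor from a product of them can only lower the entries.

\begin{defi}
Put $\sigma=G(-C,C)$, $\lambda=G(C,-C)$ and $\zeta=\lambda\sigma$.
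\end{defi}

By \eqref{dyer}, this agrees with the introduction.

\begin{lemm}\label{local}
The number $G(A,B)(x,y)$ depends only on the chambers of the reflection arrangement of $\Gamma(x^{-1}y)$ that contain $A$ and $B$.
\end{lemm}

\begin{proof}
Let $A,A'$ be adjacent along a hyperplane outside this arrangement. One of $E(A,B)$ and $E(A',B)$ is obtained from the other by multiplying on the left by some $E_\gamma$ with $\gamma\notin\Mov(x^{-1}y)$. No shortest path from $x$ to $y$ has the label $\pm\gamma$, hence $G(A,B)(x,y)=G(A',B)(x,y)$. Two chambers lying in one chamber of $\Gamma(x^{-1}y)$ are joined by a gallery crossing only such hyperplanes. The same argument applies to $B$.
\end{proof}

A minimal gallery of $W$ induces a minimal gallery of $\Gamma(w)$. In particular $\sigma(e,w)$ takes the same value in $W$ and in the Coxeter group $\Gamma(w)$.

\subsection{Paths restricted by a vector}
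For $\theta\in V$ we put
\begin{align*}
 \sigma_\theta&=G(\theta^+,C),&\lambda_\theta&=G(C,\theta^+),&\zeta_\theta&=\lambda_\theta\sigma_\theta,\\
 \sigma^\theta&=G(\theta^-,\theta^+),&\lambda^\theta&=G(\theta^+,\theta^-),&\zeta^\theta&=\lambda^\theta\sigma^\theta.
\end{align*}
By \eqref{sep}, the first line counts paths whose labels are negative on $\theta$, and the second line paths whose labels vanish on $\theta$. The $\sigma$'s count rising paths and the $\lambda$'s falling paths. No step falls from $e$, so
\begin{equation}\label{rowe}
 \lambda(e,y)=\lambda_\theta(e,y)=\lambda^\theta(e,y)=[y=e].
\end{equation}

\begin{lemm}\label{mono}
Let $a$ be one of $\sigma,\lambda,\zeta$.
\begin{enumerate}
\item One has $a^\theta(x,y)=[x\theta=y\theta]\,a(x,y)$.
\item The number $a_\theta(x,y)$ is a weakly increasing function of the set
\[
 N(\theta)=\{\beta\in\Pi(x^{-1}y):\sca\theta\beta<0\},
\]
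and it equals $a(x,y)$ when $N(\theta)=\Pi(x^{-1}y)$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $m$ is on a shortest path from $x$ to $y$, then $\Pi(x^{-1}m)$ and $\Pi(m^{-1}y)$ are contained in $\Pi(x^{-1}y)$. The case of $\zeta$ thus follows from the other two.

(1) A path whose labels vanish on $\theta$ can only join $x$ to $y$ if $x\theta=y\theta$. If this holds, all of $\Pi(x^{-1}y)$ vanishes on $\theta$. Then $\theta^+$ and $\theta^-$ lie in the same chambers of $\Gamma(x^{-1}y)$ as $C$ and $-C$, and Lemma~\ref{local} applies.

(2) By Lemma~\ref{local}, $a_\theta(x,y)$ depends only on $N(\theta)$ and has the stated value when this set is full. Let $N(\theta)\subset N(\eta)$, and take a point $p$ whose stabilizer is $\Gamma(x^{-1}y)$. Each chamber of this subgroup contains one chamber of $W$ having $p$ in its closure, and such chambers are separated only by hyperplanes of the subgroup. Let $C',A,B$ be those corresponding to $C,\theta^+,\eta^+$. The sets of hyperplanes separating $C'$ from $A$ and from $B$ are given by $N(\theta)$ and $N(\eta)$. Therefore
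\[
 G(B,C')=G(B,A)G(A,C')\geq G(A,C'),
\]
and likewise $G(C',B)\geq G(C',A)$. We conclude with Lemma~\ref{local}.
\end{proof}

\begin{prop}\label{factor}
For every $\theta\in V$ we have $\sigma\geq\sigma^\theta\sigma_\theta$, $\lambda\geq\lambda_\theta\lambda^\theta$, and
\begin{equation}\label{twist}
 \zeta=\lambda_\theta\,\lambda^\theta\,\sigma^\theta\,\sigma_\theta\,\zeta_{-\theta}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{sep} and Proposition~\ref{prop_E}(2), $G(\theta^-,C)=\sigma^\theta\sigma_\theta$ is a right factor of $\sigma$, and $G(C,\theta^-)=\lambda_\theta\lambda^\theta$ is a left factor of $\lambda$. For \eqref{twist}, compare the chambers $A=C$ and $A=\theta^-$ in Proposition~\ref{prop_E}(4).
\end{proof}

\subsection{Positivity}

\begin{prop}\label{pos}
If $x\leq y\leq y'$ and $a$ is one of $\sigma,\lambda,\zeta$, then
\begin{equation}\label{super}
 a(x,y')\geq a(x,y)\,a(y,y').
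\end{equation}
Moreover, for $x\leq y$ one has $\zeta(x,y)\geq1$, and
\[
 \sigma(x,y)>0\Longleftrightarrow x\sqsubset y,\qquad\lambda(x,y)>0\Longleftrightarrow x\ll y.
\]
\end{prop}

\begin{proof}
We use Lemma~\ref{mono} and Proposition~\ref{factor}, with a vector $\theta$ provided by \eqref{direct}. If $\theta$ is zero on $\Pi(x^{-1}y)$ and negative on $\Pi(y^{-1}y')$, then
\[
 \sigma(x,y')\geq\sigma^\theta(x,y)\,\sigma_\theta(y,y')=\sigma(x,y)\,\sigma(y,y').
\]
For $\lambda$, take $\theta$ negative on the first set and zero on the second. For $\zeta$, take $\theta$ zero on the first set and positive on the second, and use $\zeta\geq\zeta^\theta\zeta_{-\theta}$.

On a cover relation, $(\sigma,\lambda)$ equals $(1,0)$ if the step rises and $(0,1)$ if it falls, and $\zeta=1$. Now \eqref{super} gives $\zeta(x,y)\geq1$ and the two implications from right to left. Their converses hold because $\sigma$ and $\lambda$ count rising and falling chains.
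\end{proof}

\begin{coro}
For all $x,y\in W$, one has $x\leq y$ if and only if $x\ll m\sqsubset y$ for some $m$.
\end{coro}

The case $x=e$ is a theorem of Dyer \cite{Dyer2}. For noncrossing partitions, $m$ is unique \cite[Section~2.3]{DJV}.

\section{Intervals for $\sqsubset$ and a complete multi-fan}\label{sec_sq}

\begin{defi}
Let $L$ be a subspace of $V$ and $m\geq1$. A \emph{cell of weight $m$ in $L$} is a function $f:V\to\{0,\dots,m\}$, zero outside $L$, such that the sets $\{f\geq j\}$ for $1\leq j\leq m$ are open cones of $L$, star-shaped with respect to a common point. Its dimension is $\dim L$.
\end{defi}

An open star-shaped subset of $L$ is homeomorphic to $L$. A cell of weight $m$ is thus a sum of $m$ indicator functions of nested open balls. The cells below are all piecewise linear.

\begin{lemm}\label{cell}
Let $x\leq y\leq y'$, and let $a,b\in\{\sigma,\lambda,\zeta\}$ be such that $m=a(x,y)b(y,y')$ is positive. Suppose that the subspace $L$ contains a vector $\theta_0$ which is negative on $\Pi(x^{-1}y)$ and positive on $\Pi(y^{-1}y')$. Then
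\[
 f(\theta)=[\theta\in L]\;a_\theta(x,y)\,b_{-\theta}(y,y')
\]
is a cell of weight $m$ in $L$.
\end{lemm}

\begin{proof}
By Lemma~\ref{mono}(2), on $L$ the function $f$ is weakly increasing in the two sets
\[
 \{\beta\in\Pi(x^{-1}y):\sca\theta\beta<0\},\qquad\{\beta\in\Pi(y^{-1}y'):\sca\theta\beta>0\},
\]
and it reaches its maximum $m$ at $\theta_0$. These sets do not change when $\theta$ is multiplied by a positive scalar. They can only grow when $\theta$ is slightly perturbed, or moved along the segment towards $\theta_0$. Hence each set $\{f\geq j\}$ is a cone, is open in $L$, and is star-shaped with respect to $\theta_0$.
\end{proof}

Fix $w\in W$. For an interval $u\sqsubset v$ with $v\leq w$, define
\[
 \psi_{u,v}(\theta)=\sigma^\theta(e,u)\;\sigma_\theta(u,v)\;\zeta_{-\theta}(v,w).
\]

\begin{theo}\label{theo_sq}
Let $w$ be any element of $W$. For $u\sqsubset v\leq w$, the function $\psi_{u,v}$ is a cell in $\Fix(u)$, of weight $\sigma(e,u)\sigma(u,v)\zeta(v,w)\geq1$. These cells cover every point of $V$ the same number of times:
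\[
 \sum_{u\sqsubset v\leq w}\psi_{u,v}(\theta)=\sigma(e,w)\qquad\text{for all }\theta\in V.
\]
\end{theo}

\begin{proof}
By \eqref{rowe} we have $\sigma(e,u)=\zeta(e,u)$, so the weight is positive by Proposition~\ref{pos}. By Lemma~\ref{mono}(1), the first factor of $\psi_{u,v}$ is $\sigma(e,u)$ on $\Fix(u)$ and $0$ elsewhere. Apply \eqref{direct} to the minimal factorization $w=u\cdot u^{-1}v\cdot v^{-1}w$. It provides $\theta_0\in\Fix(u)$ which is negative on $\Pi(u^{-1}v)$ and positive on $\Pi(v^{-1}w)$. Lemma~\ref{cell} then gives the first assertion.

Now evaluate \eqref{twist} at $(e,w)$. By \eqref{rowe} the left side is $\sigma(e,w)$, and the first two factors of the right side can be dropped. We obtain
\[
 \sigma(e,w)=\sum_{u\leq v\leq w}\sigma^\theta(e,u)\,\sigma_\theta(u,v)\,\zeta_{-\theta}(v,w),
\]
and $\sigma_\theta(u,v)$ vanishes unless $u\sqsubset v$.
\end{proof}

The cells of dimension $n$ are the $\psi_{e,v}$, one for each $v\leq w$. The other cells are their faces visible from $\rho$. Indeed $\sigma_{\theta-\varepsilon\rho}=\sigma^\theta\sigma_\theta$ and $\zeta_{-\theta+\varepsilon\rho}=\zeta_{-\theta}$ for small $\varepsilon>0$, so that
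\begin{equation}\label{faces}
 \psi_{e,v}(\theta-\varepsilon\rho)=\sum_{u\sqsubset v}\psi_{u,v}(\theta).
\end{equation}

\section{Intervals for $\ll$ and the positive multi-cone}\label{sec_ll}

\subsection{The multi-cone of an element}
Let $w\in W$ and $k=\ell_T(w)$. Consider a minimal factorization $w=t_{\gamma_k}\cdots t_{\gamma_1}$ with $\gamma_i\in\Pi$, and put $y_i=t_{\gamma_i}\cdots t_{\gamma_1}$. Its \emph{half-open cone} is the set of sums $\sum c_i\gamma_i$ where all $c_i$ are nonnegative, and $c_i>0$ whenever $y_i<_By_{i-1}$.

\begin{defi}
Fix a reflection order $\prec$. The function $\kappa_w$ is the sum of the indicator functions of the half-open cones of the minimal factorizations of $w$ with $\gamma_1\prec\dots\prec\gamma_k$.
\end{defi}

When $w$ is a bipartite Coxeter element and $\prec$ is Steinberg's order, these factorizations are the positive clusters, as described by Brady and Watt \cite{BW2}. The function $\kappa_w$ vanishes outside $\Mov(w)$, and every vector of $\Mov(w)$ can be written $w\theta-\theta$.

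\begin{lemm}\label{halfopen}
Let $\theta\in V$ and $\theta^-=gC$. The vector $w\theta-\theta$ lies in the half-open cone of a minimal factorization if and only if $g>_By_1g>_B\dots>_By_kg$.
\end{lemm}

\begin{proof}
We have $y_i\theta-y_{i-1}\theta=c_i\gamma_i$ with $c_i=-2\sca{y_{i-1}\theta}{\gamma_i}$. The $\gamma_i$ are independent, so the $c_i$ are the coordinates of $w\theta-\theta$. Moreover $y_i>_By_{i-1}$ if and only if $\sca{y_{i-1}\rho}{\gamma_i}>0$. The condition on $c_i$ is therefore equivalent to $\sca{y_{i-1}(\theta-\varepsilon\rho)}{\gamma_i}<0$ for small $\varepsilon>0$. This means $(y_{i-1}g)^{-1}\gamma_i<0$, that is, $y_ig<_By_{i-1}g$.
\end{proof}

\begin{prop}\label{kappa}
With $\theta^-=gC$, we have
\[
 \kappa_w(w\theta-\theta)=\lambda(g,wg)=G\big(\theta^-,(-\theta)^+\big)(e,w).
\]
In particular $\kappa_w$ does not depend on the reflection order.
\end{prop}

\begin{proof}
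By Lemma~\ref{halfopen}, after taking inverses, the left side counts the falling paths of length $k$ from $g^{-1}$ to $(wg)^{-1}$ with increasing labels. Their number is $\lambda(g^{-1},(wg)^{-1})$, which equals $\lambda(g,wg)$ by \eqref{dyer} and the symmetry of $\tR$. The second equality is Proposition~\ref{prop_E}(3).
\end{proof}

\subsection{The decomposition into intervals}
For an interval $v\ll x$, define a function $\varphi_{v,x}$ on $V$, zero outside $\Mov(x)$, by
\begin{equation}\label{defphi}
 \varphi_{v,x}(x\theta-\theta)=\sigma_\theta(e,v)\;\lambda_{-\theta}(v,x).
\end{equation}
This is well defined: by Lemma~\ref{mono}(2), the right side does not change when a vector of $\Fix(x)$ is added to $\theta$.

\begin{theo}\label{theo_ll}
For $v\ll x$, the function $\varphi_{v,x}$ is a cell in $\Mov(x)$, of weight $\sigma(e,v)\lambda(v,x)\geq1$. For any element $w$ of $W$, we have the following equality of functions on $V$:
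\[
 \sum_{v\ll x\leq w}\zeta(x,w)\,\varphi_{v,x}=\kappa_w .
\]
\end{theo}

\begin{proof}
By \eqref{direct}, $\Mov(x)$ contains a vector which is negative on $\Pi(v)$ and positive on $\Pi(v^{-1}x)$. By Proposition~\ref{pos} and Lemma~\ref{cell}, the right side of \eqref{defphi}, restricted to $\Mov(x)$, is a cell of the stated weight. Since $x-1$ is a linear automorphism of $\Mov(x)$, the same holds for $\varphi_{v,x}$.

Both sides of the identity vanish outside $\Mov(w)$, so we evaluate them at $\xi=w\theta-\theta$. Put $H=G(\theta^-,(-\theta)^-)$. The hyperplanes separating these two chambers are those which do not contain $\theta$. Proposition~\ref{prop_E}(2) gives
\begin{align*}
 G\big(\theta^-,(-\theta)^+\big)&=H\,G\big((-\theta)^-,(-\theta)^+\big)=H\sigma^\theta,\\
 \lambda^\theta H&=G\big(\theta^+,(-\theta)^-\big)=\sigma_\theta\,\lambda_{-\theta}\,\lambda^\theta.
\end{align*}
In the last equality we went from $\theta^+$ to $(-\theta)^-$ through $C$ and $(-\theta)^+$, crossing in turn the hyperplanes of the positive roots that are negative, positive and zero on $\theta$. We also used $\sigma^{-\theta}=\sigma^\theta$ and $\lambda^{-\theta}=\lambda^\theta$, which follow from Lemma~\ref{mono}(1). Hence
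\[
 \lambda^\theta\,G\big(\theta^-,(-\theta)^+\big)=\sigma_\theta\,\lambda_{-\theta}\,\zeta^\theta.
\]
We evaluate this at $(e,w)$. By \eqref{rowe}, Proposition~\ref{kappa} and Lemma~\ref{mono}(1),
\begin{equation}\label{sumll}
 \kappa_w(\xi)=\sum_{v\ll x\leq w}\sigma_\theta(e,v)\,\lambda_{-\theta}(v,x)\,\zeta(x,w)\,[x\theta=w\theta].
\end{equation}

Let $x\leq w$. The factorization $w=(wx^{-1})x$ is minimal, and
\[
 \xi=(w\theta-x\theta)+(x\theta-\theta)
\]
is the decomposition of $\xi$ along $\Mov(wx^{-1})\oplus\Mov(x)$. So $\xi\in\Mov(x)$ if and only if $x\theta=w\theta$, and then $\xi=x\theta-\theta$. The general term of \eqref{sumll} is thus $\zeta(x,w)\varphi_{v,x}(\xi)$.
\end{proof}

\subsection{Counting intervals}
Let $\mu$ be the inverse of $\zeta$ in the incidence algebra of $(W,\leq)$. Below a standard element it is the usual M\"obius function, by Theorem~\ref{theo_one}.

\begin{prop}
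For $x\leq y$ we have
\[
 \mu(x,y)=(-1)^{d(x,y)}\sum_{x\sqsubset v\ll y}\sigma(x,v)\lambda(v,y).
\]
Consequently, the total weight of the cells of dimension $k$ in the decomposition of $\kappa_w$ is
\[
 \sum_{x\leq w,\ \ell_T(x)=k}|\mu(e,x)|\,\zeta(x,w).
\]
\end{prop}

\begin{proof}
Since $(E_\gamma-1)^2=0$, the inverse of $E_\gamma$ is obtained by changing $z$ into $-z$. The reverse of a root sequence from $A$ to $-A$ is again such a sequence, so the same holds for $E(A,-A)$. Hence $\sigma^{-1}$ and $\lambda^{-1}$ are obtained from $\sigma$ and $\lambda$ by inserting the sign $(-1)^{d(x,y)}$. It remains to expand $\mu=\sigma^{-1}\lambda^{-1}$ and to use Theorem~\ref{theo_ll}.
\end{proof}

For a standard Coxeter element, this is the case of Chapoton's $F=M$ identity \cite{Ath} that relates the positive faces to the characteristic polynomial.

\section{The case of degree one and the cluster complex}\label{sec_one}

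\subsection{Characterization of standard elements}

\begin{lemm}\label{one}
Let $x\leq y$ with $\zeta(x,y)=1$. Then $\zeta_\theta(x,y)$ equals $1$ if $\theta$ is negative on $\Delta(x^{-1}y)$, and $0$ otherwise.
\end{lemm}

\begin{proof}
The first case is in Lemma~\ref{mono}(2). Suppose that $\sca\theta\alpha\geq0$ for some $\alpha\in\Delta(x^{-1}y)$. By the same lemma we may assume that $\theta$ lies on no reflecting hyperplane, is positive on $\alpha$, and is negative on all other roots of $\Pi(x^{-1}y)$. Then \eqref{twist} reads $\zeta=\zeta_\theta\zeta_{-\theta}$.

Let $m=yt_\alpha$, so that $x\leq m\lessdot y$. By \eqref{direct} we have $\alpha\notin\Pi(x^{-1}m)$, hence $\zeta_\theta(x,m)=\zeta(x,m)\geq1$. Also $\zeta_{-\theta}(m,y)=1$. Therefore
\[
 1=\zeta(x,y)\geq\zeta_\theta(x,y)+\zeta_\theta(x,m)\,\zeta_{-\theta}(m,y)\geq\zeta_\theta(x,y)+1.\qedhere
\]
\end{proof}

\begin{theo}\label{theo_one}
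For $w\in W$, the following properties are equivalent:
\begin{enumerate}
\item $w$ is standard,
\item $\sigma(e,w)=1$,
\item $\zeta(x,y)=1$ for all $x\leq y\leq w$.
\end{enumerate}
They imply that all the cells of Theorems~\ref{theo_sq} and~\ref{theo_ll} have weight one, and that every $v\leq w$ is standard.
\end{theo}

\begin{proof}
By \eqref{super}, for $x\leq y\leq w$ we have $1\leq\zeta(x,y)\leq\zeta(e,w)=\sigma(e,w)$. So (2) and (3) are equivalent. The last sentence follows from the theorem's equivalences and from $\sigma,\lambda\leq\zeta$.

To compare (1) and (2) we may replace $W$ by $\Gamma(w)$, so that $\ell_T(w)=n$. If $w$ is standard, then $\tR_{e,w}$ is monic of degree $n$, whence $\sigma(e,w)=1$.

Conversely, suppose $\sigma(e,w)=1$. We argue by induction on $n$, the case $n=0$ being trivial. Let $s\in S$ be a right descent of $w$, with simple root $\alpha$, and put $x=ws$. Then $x\lessdot w$ is a rising step. We have $\sigma(e,x)=1$ by (3), so $x$ is standard by induction. The line $\Fix(x)$ is spanned by a vector $\theta$ with $\sca\theta\alpha<0$, because $\alpha\notin\Mov(x)$. For small $\varepsilon>0$,
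\[
 \zeta_{\theta-\varepsilon\rho}(e,w)=(\sigma^\theta\sigma_\theta)(e,w)\geq\sigma^\theta(e,x)\,\sigma_\theta(x,w)=1.
\]
By Lemma~\ref{one}, $\theta-\varepsilon\rho$ lies in $-C$. Hence $-\theta$ is in the closure of $C$, and its stabilizer $\Gamma(x)$ is generated by a subset of $S$. This subset has $n-1$ elements and does not contain $s$. So $x$ is a product of the elements of $S\setminus\{s\}$, and $w=xs$ is standard.
\end{proof}

\subsection{Relation with the cluster complex}
Let $c$ be a standard Coxeter element. We recall three results on the elements below $c$.
\begin{itemize}
\item One has $u\sqsubset v$ if and only if $\Delta(u)\subset\Delta(v)$ \cite[Proposition~4.3]{BJV}.
\item If $v\ll x$, the falling covers $v\lessdot y$ with $y\leq x$ are given by $y=vt$, where $t$ is a left inversion of $v^{-1}x$ in $\Gamma(v^{-1}x)$ \cite[Proposition~4.9]{BJV}.
\item The face attached to $v\ll x$ in \cite[Theorem~8.10]{BJV} consists of these reflections $t$ and of the right inversions of $v$ in $\Gamma(v)$.
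\end{itemize}
Let $Y(v,x)$ be the set of neighbours $y$ of $v$ in the Hasse diagram of $[e,x]$ such that $y<_Bv$. The face above is then $\{v^{-1}y:y\in Y(v,x)\}$. Inversion preserves both orders, so the face attached to $v^{-1}\ll x^{-1}$, for the Coxeter element $c^{-1}$, is
\[
 F(v,x)=\{yv^{-1}:y\in Y(v,x)\}.
\]

\begin{prop}\label{cluster}
Let $w=c$ be a standard Coxeter element.
\begin{enumerate}
\item $\kappa_c$ is the indicator function of the closed cone spanned by the simple roots.
\item $\varphi_{v,x}$ is the indicator function of the open cone spanned by the positive roots of $F(v,x)$.
\item $\psi_{u,v}$ is the indicator function of the cone of vectors that are zero on $\Delta(u)$, negative on $\Delta(v)\setminus\Delta(u)$, and positive on $\Delta(v^{-1}c)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\ell(g)-\ell(cg)\leq n$. So the coefficient $\lambda(g,cg)$ of $z^n$ in $\tR_{cg,g}$ is $1$ if equality holds, and $0$ otherwise. Equality is the condition of Lemma~\ref{halfopen} for a factorization of $c$ into simple reflections. The half-open cone of this factorization is closed, and Proposition~\ref{kappa} gives the result.

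(2) Since $\lambda(v,x)=\zeta(v,x)=1$, the only nonzero term of $(\lambda\sigma)(v,x)$ is $\lambda(v,x)$. Hence $\lambda_{-\theta}(v,x)=\zeta_{-\theta}(v,x)$. By Lemma~\ref{one}, the right side of \eqref{defphi} equals $1$ if $\theta$ is negative on $\Delta(v)$ and positive on $\Delta(v^{-1}x)$, and $0$ otherwise. Write the standard elements $v$ and $v^{-1}x$ as products of their simple reflections,
\[
 v=t_{\alpha_1}\cdots t_{\alpha_j},\qquad v^{-1}x=t_{\alpha_{j+1}}\cdots t_{\alpha_k},
\]
and put $x_i=t_{\alpha_1}\cdots t_{\alpha_i}$. Then
\[
 x\theta-\theta=-2\sum_i\sca\theta{\alpha_i}\,x_{i-1}\alpha_i.
\]
For $i\leq j$, the $x_{i-1}\alpha_i$ are the positive roots of the left inversions of $v$ in $\Gamma(v)$. These are the reflections $yv^{-1}$ with $y\in Y(v,x)$ and $y\lessdot v$. For $i>j$ we have $x_{i-1}\alpha_i=v\delta_i$, where the $\delta_i$ are the positive roots of the left inversions of $v^{-1}x$ in $\Gamma(v^{-1}x)$. The step from $v$ to $y=vt_{\delta_i}$ falls, so $-v\delta_i$ is the positive root of $yv^{-1}$. This proves (2).

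(3) For $u=e$ this is Lemma~\ref{one}. By \eqref{faces}, the supports of the $\psi_{u,v}$ with $v$ fixed then partition the set of vectors that are nonpositive on $\Delta(v)$ and positive on $\Delta(v^{-1}c)$. The cones in the statement partition the same set. The support of $\psi_{u,v}$ is open in $\Fix(u)$, so it is contained in the cone indexed by $u$. The two partitions therefore coincide.
\end{proof}

Thus Theorem~\ref{theo_ll} for $w=c$ says that the open cones spanned by the faces $F(v,x)$ partition the positive cone. As the positive cluster complex triangulates this cone, we recover the bijection of \cite[Theorem~8.10]{BJV}. The cones in (3) are those of a Cambrian fan, which is isomorphic to the cluster complex, see \cite{RS1,RS2,STW}. Theorem~\ref{theo_sq} matches its cones of codimension $k$ with the intervals $u\sqsubset v$ such that $\ell_T(u)=k$. Complementation in $\Delta(v)$ turns these into the intervals of height $k$, which gives \cite[Proposition~7.2]{BJV}.

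\section{Examples}\label{sec_ex}

\subsection{Dihedral groups}
Let $W=I_2(m)$ and let $w$ be a rotation of length $2k$, with $1\leq k\leq m/2$. There are $2k$ rising paths of length two from $e$ to $w$, each increasing for one of the two reflection orders. So $\sigma(e,w)=k$. Theorem~\ref{theo_sq} gives $m+2k$ rays and two-dimensional cells of total weight $m+2k$, and the plane is covered $k$ times. Theorem~\ref{theo_ll} gives $m$ rays and two-dimensional cells of total weight $m-k$. For $k=1$ we find the usual $(m+2)$-gon and its positive part.

\subsection{Involutions}
If $w$ is an involution, its minimal factorizations are the orthogonal bases of $\Mov(w)$ made of positive roots, taken in any order. All covers below $w$ rise, and $\sigma(e,w)$ is the number of these bases. The function $\kappa_w$ is the sum of the closed orthants that they span.

\subsection{The cycle $(1324)$ in $S_4$}
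This element $w$ is a nonstandard Coxeter element, with $\tR_{e,w}=z^5+2z^3$, so the degree is $2$. It covers $(132)$, $(243)$, $(124)$, $(134)$, $(13)(24)$ by rising steps, and $w_0=(14)(23)$ by a falling step. The elements $v\ll w$ are $w$ and $w_0$, with weights $2$ and $1$. One finds $\zeta(t,w)=1$ for the three simple reflections $t$, and $\zeta(t,w)=2$ for the three others. The intervals $v\ll x\leq w$ are counted as follows.
\[
\begin{array}{l|cccc}
 \ell_T(x)&0&1&2&3\\\hline
 \text{number of intervals}&1&6&10&2\\
 \text{total weight}&2&9&10&3
\end{array}
\]
For the reverse of the lexicographic order, the increasing factorizations of $w$ are $(12)(13)(24)$, $(13)(23)(24)$ and $(13)(24)(34)$. Write $[a,b,c]$ for the indicator function of the cone spanned by three roots. Outside a finite union of planes,
\begin{align*}
 \kappa_w&=[12,13,24]+[13,23,24]+[13,24,34],\\
 \varphi_{w_0,w}&=[14,23,34],\\
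 \varphi_{w,w}&=[12,14,23]+[13,14,24].
\end{align*}
The last two cones overlap, and their union is not convex.

This example shows the limits of any extension of \cite{BJV}. The first row of the table has alternating sum $3$, whereas the face numbers of a triangulated pointed cone have alternating sum $0$. So weights are needed. For the second row,
\[
 2+9q+10q^2+3q^3=2(1+q)^3+3q(1+q)^2-2q^2(1+q).
\]
The faces of a three-dimensional half-open simplicial cone are counted by some $q^j(1+q)^{3-j}$, and one of the coefficients above is negative. So the weighted intervals cannot be the faces of a family of such cones, and cells that are not simplicial are needed as well.

\begin{thebibliography}{99}

\bibitem{Ath} C.~A. Athanasiadis, \emph{On some enumerative aspects of generalized associahedra}, European J. Combin. 28 (2007), 1208--1215.

\bibitem{BGST} N.~Bergeron, L.~Gagnon, H.~Spink, V.~Tewari, \emph{The Coxeter flag variety}, arXiv:2601.23111.

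\bibitem{BJV} P.~Biane, M.~Josuat-Verg\`es, \emph{Noncrossing partitions, Bruhat order and the cluster complex}, arXiv:1801.06078.

\bibitem{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BW1} T.~Brady, C.~Watt, \emph{$K(\pi,1)$'s for Artin groups of finite type}, Geom. Dedicata 94 (2002), 225--250.

\bibitem{BW2} T.~Brady, C.~Watt, \emph{Non-crossing partition lattices in finite real reflection groups}, Trans. Amer. Math. Soc. 360 (2008), 1983--2005.

\bibitem{BFP} F.~Brenti, S.~Fomin, A.~Postnikov, \emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Int. Math. Res. Not. 1999, 419--441.

\bibitem{CPZ} E.~Cainelli, G.~Paolini, R.~Zaccaria, \emph{Noncrossing combinatorics of quasi-Coxeter elements}, arXiv:2610.11728.

\bibitem{Carter} R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

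\bibitem{DW1} C.~Defant, N.~Williams, \emph{Pop, crackle, snap (and pow): some facets of shards}, preprint, 2022.

\bibitem{DW2} C.~Defant, N.~Williams, \emph{Noncrossing combinatorics, the full twist, and decategorification of knot invariants}, arXiv:2608.06225.

\bibitem{DJV} T.~Douvropoulos, M.~Josuat-Verg\`es, \emph{The generalized cluster complex: refined enumeration of faces and related parking spaces}, SIGMA 19 (2023), 069.

\bibitem{Dyer1} M.~Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. 89 (1993), 91--115.

\bibitem{Dyer2} M.~Dyer, \emph{On minimal lengths of expressions of Coxeter group elements as products of reflections}, Proc. Amer. Math. Soc. 129 (2001), 2591--2595.

\bibitem{FZ} S.~Fomin, A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. 158 (2003), 977--1018.

\bibitem{GLTW} P.~Galashin, T.~Lam, M.-T. Trinh, N.~Williams, \emph{Rational noncrossing Coxeter--Catalan combinatorics}, Proc. London Math. Soc. 129 (2024).

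\bibitem{HM} A.~Hattori, M.~Masuda, \emph{Theory of multi-fans}, Osaka J. Math. 40 (2003), 1--68.

\bibitem{RS1} N.~Reading, D.~E. Speyer, \emph{Cambrian fans}, J. Eur. Math. Soc. 11 (2009), 407--447.

\bibitem{RS2} N.~Reading, D.~E. Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. 363 (2011), 699--761.

\bibitem{STW} C.~Stump, H.~Thomas, N.~Williams, \emph{Cataland: why the Fuss?}, arXiv:1503.00710.

\end{thebibliography}

\end{document}
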